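\documentclass[reqno]{amsart}
\usepackage{hyperref,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\data}{\mathrm{data}}

\def\Xint#1{\mathchoice
  {\XXint\displaystyle\textstyle{#1}}%
  {\XXint\textstyle\scriptstyle{#1}}%
  {\XXint\scriptstyle\scriptscriptstyle{#1}}%
  {\XXint\scriptscriptstyle\scriptscriptstyle{#1}}%
  \!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$ }
  \vcenter{\hbox{$#2#3$ }}\kern-.6\wd0}}
\def\dashint{\Xint-}

\title[A direct proof of global higher integrability]{A direct proof of global higher integrability for double phase quasiminimizers on metric measure spaces}
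\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kinnunen, Nastasi and Pacchiano Camacho on global higher integrability for double phase quasiminimizers in a doubling metric measure space with a Poincar\'e inequality.
The quasiminimizer is compared with an average of Lipschitz truncations.
The proof needs no Caccioppoli estimate, Sobolev--Poincar\'e inequality, Gehring lemma or self-improvement of the Poincar\'e inequality.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,d,\mu)$ be a metric measure space with a doubling measure and a weak $(1,p)$-Poincar\'e inequality, $p>1$, and let $\Omega\subset X$ be bounded and open.
We consider quasiminimizers of
\[
\int_\Omega H(x,g_u)\,\dd\mu,
\qquad H(x,z)=|z|^p+a(x)|z|^q,
\]
in the range
\begin{equation}\label{gap}
1<\frac qp\le1+\frac\alpha Q,
\qquad 0<\alpha\le1,
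\qquad Q=\log_2C_D.
\end{equation}
Here $g_u$ is the minimal $p$-weak upper gradient, $C_D$ is the doubling constant, and the coefficient $a\ge0$ satisfies the H\"older condition \eqref{holder} below.

The main result of Kinnunen, Nastasi and Pacchiano Camacho \cite[Theorem 4.4]{KNP} concerns a quasiminimizer $u$ with boundary values $w$.
If $H(\cdot,g_w)\in L^\sigma(\Omega)$ for some $\sigma>1$ and the complement of $\Omega$ satisfies a measure density condition, then $H(\cdot,g_u)\in L^{1+\varepsilon}(\Omega)$ for some $\varepsilon>0$.
We give a new proof of this result, see Theorem \ref{main}.
It covers the whole range \eqref{gap} and gives the same estimate.
As in \cite{KNP}, the constants depend on $u$ and $w$ only through the quasiminimizing constant and $\Vert g_{u-w}\Vert_{L^p(\Omega)}$.
Completeness of $X$, which is assumed there, is not needed.
The interior result \cite[Theorem 4.2]{KNP} is neither used nor reproved.

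The usual route to higher integrability combines a Caccioppoli estimate, a Sobolev--Poincar\'e inequality and Gehring's lemma, see \cite{Ge,GG,KK}.
For double phase and generalized Orlicz growth in Euclidean spaces, see \cite{BKR,CM,HHK,Ka,Ok}, and for metric measure spaces, see \cite{CVZ,KNP,NP}.
The proof in \cite{KNP} requires two Caccioppoli estimates and four Sobolev--Poincar\'e lemmas, which in turn rest on the Sobolev embedding and on the Keith--Zhong theorem \cite{KZ}.
It distinguishes between two phases and between interior and boundary balls.
Cen, Vetro and Zeng \cite{CVZ} avoid the separation of phases in the interior theory, but still work with Caccioppoli and Sobolev--Poincar\'e inequalities.
The proof below has none of these steps or case distinctions.
Apart from the basic calculus of upper gradients, it quotes only the $5r$-covering lemma, the Lebesgue differentiation theorem and the McShane extension.

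The closest earlier argument that we know is due to Schiffer \cite{Sch}.
For Euclidean problems with $p$-growth and no boundary condition, he compares a minimizer with one truncation and then applies Widman's hole filling \cite{W} to superlevel sets.
His gain comes from truncating with the maximal function of a power of the gradient smaller than $p$, which in our setting would require the Keith--Zhong theorem.
We get the gain instead by averaging truncations at $k$ consecutive dyadic levels.
This device, with the resulting factor $k^{1-p}$, is borrowed from the proof of Keith and Zhong \cite{KZ}, see also \cite{KLVZ}.
For the Lipschitz truncation method, see \cite{AF,Le,Liu}, and for its use with very weak solutions of double phase systems, see \cite{BBK,Kai}.
Lemma \ref{trunc} is the standard construction, based on pointwise Sobolev and Hardy inequalities as in \cite{Ha,HK,KM}.
Estimate \eqref{jensen} is a version of the Jensen type key estimate for generalized Orlicz functions, see \cite{HH}.

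Our contribution is to use the averaged truncation as a comparison function, and to observe that the ordinary truncation for $p$-growth also suffices for the double phase problem.
The regularity of $a$ enters only through the weak type inequality in Lemma \ref{weak}.

\section{Preliminaries}

We write $B_r(x)$ for the open ball with center $x$ and radius $r$, and $cB$ for the ball with the same center as $B$ and $c$ times its radius.
The measure $\mu$ is Borel regular and satisfies
\[
0<\mu(2B)\le C_D\mu(B)<\infty
\]
for every ball $B$.
The mean value of $v$ over $B$ is denoted by $v_B=\dashint_Bv\,\dd\mu$.
We need three classical facts, see \cite[Theorems 1.2, 1.8 and 6.2]{He}.
\begin{itemize}
\item A family of balls with bounded radii has a countable disjoint subfamily $\{B^i\}$ such that the balls $5B^i$ cover the union of the family.
\item If $v$ is integrable on balls, then $v_{B_r(x)}\to v(x)\in\mathbb R$ as $r\to0$ for almost every $x$. We call such points Lebesgue points.
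\item A real-valued $L$-Lipschitz function on a subset of $X$ has an $L$-Lipschitz extension to $X$.
\end{itemize}

A Borel function $h\ge0$ is an upper gradient of $v$ if $|v(x)-v(y)|$ is at most the integral of $h$ along each rectifiable path from $x$ to $y$.
As in \cite{KNP}, $g_v$ denotes the minimal $p$-weak upper gradient of $v$.
It is unchanged by restriction to an open subset, and the following rules hold almost everywhere, see \cite[Chapters 1 and 2]{BB}:
\begin{equation}\label{rules}
\begin{gathered}
g_{v_1+v_2}\le g_{v_1}+g_{v_2},
\qquad g_{cv}=|c|g_v,\\
g_{v_1}=g_{v_2}\ \text{on }\{v_1=v_2\},
\qquad g_v\le L\ \text{if $v$ is $L$-Lipschitz}.
\end{gathered}
\end{equation}
The weak $(1,p)$-Poincar\'e inequality means that, for some constants $C_{PI}$ and $\lambda\ge1$,
\begin{equation}\label{PI}
\dashint_{B}|v-v_B|\,\dd\mu
\le C_{PI}\,r\left(\dashint_{\lambda B}g_v^p\,\dd\mu\right)^{\frac1p}
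\end{equation}
for all balls $B$ of radius $r>0$ and all integrable functions $v$ on $X$.

The Newtonian space $N^{1,1}(\Omega)$ consists of the integrable functions on $\Omega$ with an integrable upper gradient.
The space $N^{1,1}_0(\Omega)$ consists of the functions in $N^{1,1}(X)$ that vanish almost everywhere outside $\Omega$.

The set $\Omega$ is always nonempty, bounded and open, with $\mu(X\setminus\Omega)>0$.
We assume that, for some $0<\gamma<1$,
\begin{equation}\label{density}
\mu(B_r(y)\cap\Omega)\le\gamma\mu(B_r(y))
\quad\text{for all $y\in X\setminus\Omega$ and $r>0$}.
\end{equation}
The exponents satisfy $p>1$ and \eqref{gap}, and the coefficient $a\ge0$ satisfies
\begin{equation}\label{holder}
|a(x)-a(y)|\le[a]_\alpha\,\delta_\mu(x,y)^\alpha
\quad\text{for all }x,y\in\Omega,
\end{equation}
where $\delta_\mu(x,x)=0$ and
\[
\delta_\mu(x,y)=\bigl(\mu(B_{d(x,y)}(x))+\mu(B_{d(x,y)}(y))\bigr)^{1/Q},
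\qquad x\ne y.
\]
For $z,z_1,z_2,c\ge0$ we have
\begin{equation}\label{growth}
H(x,z_1+z_2)\le2^q\bigl(H(x,z_1)+H(x,z_2)\bigr)
\quad\text{and}\quad
H(x,cz)\le\max\{c^p,c^q\}H(x,z).
\end{equation}

We recall the notion of quasiminimizer from \cite{KNP}.

\begin{definition}\label{qm}
Let $u,w\in N^{1,1}(\Omega)$ be such that $H(\cdot,g_u)$ and $H(\cdot,g_w)$ belong to $L^1(\Omega)$.
We call $u$ a quasiminimizer with boundary values $w$ and constant $K\ge1$ if $u-w\in N^{1,1}_0(\Omega)$ and
\[
\int_{\Omega'\cap\{u\ne v\}}H(x,g_u)\,\dd\mu
\le K\int_{\Omega'\cap\{u\ne v\}}H(x,g_v)\,\dd\mu
\]
whenever $\Omega'\subset\Omega$ is open, $v\in N^{1,1}(\Omega')$ and $u-v\in N^{1,1}_0(\Omega')$.
\end{definition}

The boundary condition is understood as in the proof of \cite[Theorem 4.4]{KNP}: $u-w$ is a function on all of $X$, and its minimal $p$-weak upper gradient on $X$ vanishes almost everywhere outside $\Omega$.
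We fix $u$ and $w$ as in Definition \ref{qm} and write
\[
f=u-w,\qquad g=g_{f},\qquad F=H(\cdot,g)\chi_\Omega,\qquad G=H(\cdot,g_w)\chi_\Omega.
\]
By \eqref{rules} and \eqref{growth}, almost everywhere in $\Omega$,
\begin{equation}\label{FG}
F\le2^q\bigl(H(\cdot,g_u)+G\bigr)
\quad\text{and}\quad
H(\cdot,g_u)\le2^q(F+G).
\end{equation}
In particular, $F\in L^1(X)$ and $g\in L^p(X)$.
Let $\data=(C_D,C_{PI},\lambda,p,q,K,\alpha,[a]_\alpha)$.
The letter $C$ stands for a constant, at least one, which may change from line to line and depends at most on $\data$, $\gamma$, $\Omega$ and $\Vert g\Vert_{L^p(\Omega)}$.

Quasiminimality is used only through the following comparison estimate.

\begin{lemma}\label{energy}
Let $U\subset X$ be open.
Assume that $\varphi$ is a Lipschitz function on $X$ with $\varphi=0$ in $X\setminus\Omega$ and $\varphi=f$ almost everywhere in $X\setminus U$.
Then, with $C=C(K,q)$,
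\[
\int_UF\,\dd\mu
\le C\left(\int_{U\cap\Omega}H(x,g_\varphi)\,\dd\mu+\int_UG\,\dd\mu\right).
\]
\end{lemma}

\begin{proof}
Since $\Omega$ is bounded, $\varphi\in N^{1,1}_0(\Omega)$.
Thus $v=w+\varphi$ is admissible in Definition \ref{qm} with $\Omega'=\Omega$.
Up to a null set, $\{u\ne v\}$ is contained in $U\cap\Omega$, and $g_u=g_v$ almost everywhere in the rest of $U\cap\Omega$.
Hence
\[
\int_{U\cap\Omega}H(x,g_u)\,\dd\mu
\le K\int_{U\cap\Omega}H(x,g_v)\,\dd\mu
\le2^qK\int_{U\cap\Omega}\bigl(H(x,g_\varphi)+G\bigr)\,\dd\mu,
\]
and the claim follows from \eqref{FG}.
\end{proof}

\section{Double phase weak type inequality and Lipschitz truncation}

For $t>0$, let $\mathcal B_t$ be the family of balls $B$ with
\[
\dashint_Bg^p\,\dd\mu\ge t^p,
\]
and let $U_t$ be the union of these balls.
The sets $U_t$ are open and decrease as $t$ increases.
By the Lebesgue differentiation theorem,
\begin{equation}\label{good}
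g\le t\quad\text{almost everywhere in }X\setminus U_t.
\end{equation}

Although $U_t$ is defined without reference to $a$, it satisfies a weak type inequality for $H$.

\begin{lemma}\label{weak}
Let $t>0$. Then
\begin{equation}\label{jensen}
H(x,t)\le C\dashint_BF\,\dd\mu
\quad\text{for all $B\in\mathcal B_t$ and $x\in5B\cap\Omega$}.
\end{equation}
Moreover,
\begin{equation}\label{weaktype}
\int_{U_t\cap\Omega}H(x,t)\,\dd\mu\le C\int_{U_t}F\,\dd\mu
\quad\text{and}\quad
t^p\mu(U_t)\le C_D^3\int_\Omega g^p\,\dd\mu.
\end{equation}
\end{lemma}

\begin{proof}
Let $B\in\mathcal B_t$ and $x,y\in5B\cap\Omega$.
Both balls in the definition of $\delta_\mu(x,y)$ lie in $16B$, so that
\[
\delta_\mu(x,y)^Q\le2C_D^4\mu(B)\le2C_D^4\Vert g\Vert_{L^p(\Omega)}^p\,t^{-p}.
\]
The function $\delta_\mu$ is bounded on $\Omega\times\Omega$, and $\alpha\ge Q(q-p)/p$ by \eqref{gap}.
Therefore \eqref{holder} gives
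\[
|a(x)-a(y)|\le C\delta_\mu(x,y)^{Q(q-p)/p}\le Ct^{p-q}.
\]
Since $g=0$ almost everywhere outside $\Omega$, the ball $B$ meets $\Omega$, and $a_0=\inf_{B\cap\Omega}a$ satisfies $g^p+a_0g^q\le F$ almost everywhere in $B$.
By the previous estimate and H\"older's inequality,
\[
H(x,t)\le C(t^p+a_0t^q)
\le C\dashint_B(g^p+a_0g^q)\,\dd\mu
\le C\dashint_BF\,\dd\mu.
\]
This is \eqref{jensen}.

Let $U_{t,R}$ be the union of the balls in $\mathcal B_t$ of radius at most $R$.
Choose disjoint balls $B^i\in\mathcal B_t$ such that the balls $5B^i$ cover $U_{t,R}$.
Since $B^i\subset U_t$ and $\mu(5B^i)\le C_D^3\mu(B^i)$, we obtain
\[
\int_{U_{t,R}\cap\Omega}H(x,t)\,\dd\mu
\le C\sum_i\mu(5B^i)\dashint_{B^i}F\,\dd\mu
\le C\int_{U_t}F\,\dd\mu
\]
and
\[
t^p\mu(U_{t,R})\le C_D^3\sum_it^p\mu(B^i)\le C_D^3\int_\Omega g^p\,\dd\mu.
\]
Letting $R\to\infty$ proves \eqref{weaktype}.
\end{proof}

Next we construct the truncations.
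This is the only place where \eqref{PI} and \eqref{density} are used.

\begin{lemma}\label{trunc}
There exists $L=L(C_D,C_{PI},\gamma)\ge1$ with the following property.
For every $t>0$ there is an $Lt$-Lipschitz function $\varphi_t$ on $X$ with $\varphi_t=0$ in $X\setminus\Omega$ and $\varphi_t=f$ almost everywhere in $X\setminus U_t$.
In particular, almost everywhere,
\begin{equation}\label{gtrunc}
g_{\varphi_t}\le g\chi_{X\setminus U_t}+Lt\chi_{U_t}.
\end{equation}
\end{lemma}

\begin{proof}
In this proof $C=C(C_D,C_{PI})$.
Let $A$ be the set of Lebesgue points of $f$ in $\Omega\setminus U_t$, and let $x\in A$.
No ball centered at $x$ belongs to $\mathcal B_t$.
Thus \eqref{PI} and the doubling property give, for every $r>0$,
\[
\dashint_{B_r(x)}|f-f_{B_r(x)}|\,\dd\mu\le C_{PI}rt
\quad\text{and}\quad
|f_{B_{r/2}(x)}-f_{B_r(x)}|\le C_DC_{PI}rt.
\]
Summing the second inequality over the radii $r,r/2,r/4,\dots$ yields $|f(x)-f_{B_r(x)}|\le Crt$, and hence
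\begin{equation}\label{tele}
\dashint_{B_r(x)}|f-f(x)|\,\dd\mu\le Crt.
\end{equation}
Let $y\in X\setminus\{x\}$ and $r=d(x,y)$.
Since $B_r(y)\subset B_{2r}(x)\subset B_{4r}(y)$, it follows that
\begin{equation}\label{shift}
\dashint_{B_r(y)}|f-f(x)|\,\dd\mu
\le C_D^2\dashint_{B_{2r}(x)}|f-f(x)|\,\dd\mu\le Crt.
\end{equation}
If $y\in A$, then \eqref{shift} and \eqref{tele} at $y$ show that $|f(x)-f(y)|\le Crt$.
If $y\in X\setminus\Omega$, then \eqref{shift} and \eqref{density} show that $(1-\gamma)|f(x)|\le Crt$, because $f=0$ almost everywhere in $B_r(y)\setminus\Omega$.
So the function that equals $f$ on $A$ and $0$ on $X\setminus\Omega$ is $Lt$-Lipschitz with $L=C/(1-\gamma)$.
Let $\varphi_t$ be an $Lt$-Lipschitz extension of it to $X$.
Then \eqref{gtrunc} follows from \eqref{rules}.
\end{proof}

\section{Global higher integrability result}

The function
\[
\Phi(t)=\int_{U_t}F\,\dd\mu,\qquad t>0,
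\]
is finite and nonincreasing.
We first show that it decays geometrically, up to an error caused by the boundary values.

\begin{lemma}\label{decay}
There exist an integer $k\ge1$ and a number $\frac12<\theta<1$, depending only on $\data$, $\gamma$, $\Omega$ and $\Vert g\Vert_{L^p(\Omega)}$, such that
\[
\Phi(2^kt)\le\theta^2\Phi(t)+\int_{U_t}G\,\dd\mu
\quad\text{for every }t>0.
\]
\end{lemma}

\begin{proof}
For an integer $k\ge1$ to be chosen, let $t_j=2^jt$, $j=1,\dots,k$, and
\[
\varphi=\frac1k\sum_{j=1}^k\varphi_{t_j}.
\]
Since $U_{t_k}\subset U_{t_j}\subset U_t$, the function $\varphi$ satisfies the assumptions of Lemma \ref{energy} with $U=U_t$.
A sum of distinct numbers $t_j$ is at most twice its largest term, so \eqref{gtrunc} gives
\[
g_\varphi
\le g\chi_{X\setminus U_{t_k}}+\frac Lk\sum_{j=1}^kt_j\chi_{U_{t_j}}
\le g\chi_{X\setminus U_{t_k}}+\frac{2L}k\max_{1\le j\le k}t_j\chi_{U_{t_j}}.
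\]
By \eqref{growth}, almost everywhere in $\Omega$,
\[
H(x,g_\varphi)
\le2^qF\chi_{X\setminus U_{t_k}}+\frac{(4L)^q}{k^p}\sum_{j=1}^kH(x,t_j)\chi_{U_{t_j}}.
\]
We integrate this over $U_t\cap\Omega$.
By \eqref{weaktype}, the $j$th term of the sum has integral at most $C\Phi(t_j)\le C\Phi(t)$.
Lemma \ref{energy} now gives
\[
\Phi(t)\le C_0\left(\Phi(t)-\Phi(2^kt)+k^{1-p}\Phi(t)+\int_{U_t}G\,\dd\mu\right),
\]
where $C_0=C_0(\data,\gamma,\Omega,\Vert g\Vert_{L^p(\Omega)})\ge1$ is independent of $k$ and $t$.
As $p>1$, we may fix $k$ with $C_0k^{1-p}\le\frac12$.
Rearranging, we obtain the claim with $\theta^2=1-\frac1{2C_0}$.
\end{proof}

The theorem of Kinnunen, Nastasi and Pacchiano Camacho follows by iterating this estimate.

\begin{theorem}\label{main}
Let $\mu$ be doubling, let $p>1$, and assume \eqref{gap}, \eqref{PI} and \eqref{holder}.
Let $\Omega$ be a bounded open set satisfying \eqref{density}.
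Let $u$ be a quasiminimizer in $\Omega$ with boundary values $w$, where $H(\cdot,g_w)\in L^\sigma(\Omega)$ and $\sigma>1$.
Then
\[
\left(\int_\Omega H(x,g_u)^{1+\varepsilon}\,\dd\mu\right)^{\frac1{1+\varepsilon}}
\le C\left(\int_\Omega H(x,g_u)\,\dd\mu+\left(\int_\Omega H(x,g_w)^\sigma\,\dd\mu\right)^{\frac1\sigma}\right)
\]
with $\varepsilon=c(1-\frac1\sigma)$, where $C$ and $c>0$ depend only on $\data$, $\gamma$, $\Omega$ and $\Vert g_{u-w}\Vert_{L^p(\Omega)}$.
\end{theorem}

\begin{proof}
With $k$ and $\theta$ from Lemma \ref{decay}, let
\[
c=\frac{\log_2(1/\theta)}{2kq},
\qquad\varepsilon=c\Bigl(1-\frac1\sigma\Bigr),
\qquad\rho=\theta^{1-\frac1\sigma}=2^{-2kq\varepsilon}.
\]
Then $0<c<1$, $1+\varepsilon<\sigma$ and $\frac12<\theta\le\rho<1$.
Write $E=\Vert H(\cdot,g_u)\Vert_{L^1(\Omega)}+\Vert G\Vert_{L^\sigma(\Omega)}$.
By H\"older's inequality, the norms of $G$ in $L^1(\Omega)$ and $L^{1+\varepsilon}(\Omega)$ are at most $\max\{1,\mu(\Omega)\}E$.
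In view of \eqref{FG}, we have $\Vert F\Vert_{L^1(\Omega)}\le CE$, and it suffices to prove that $\Vert F\Vert_{L^{1+\varepsilon}(\Omega)}\le CE$.

Fix a ball $B\supset\Omega$, depending only on $\Omega$, and let $t_0=(\dashint_Bg^p\,\dd\mu)^{1/p}$.
If $t_0=0$, then $F=0$ almost everywhere and we are done.
Otherwise $B\in\mathcal B_{t_0}$, and Lemma \ref{weak} gives
\begin{equation}\label{start}
H(x,t_0)\le CE\quad\text{for }x\in\Omega,
\qquad
\mu(U_{st_0})\le Cs^{-p}\quad\text{for }s\ge1.
\end{equation}
Let $\Phi_n=\Phi(2^{kn}t_0)$, $n=0,1,2,\dots$.
By Lemma \ref{decay}, H\"older's inequality and \eqref{start},
\[
\Phi_{n+1}
\le\theta^2\Phi_n+E\,(C2^{-n})^{1-\frac1\sigma}
\le\theta\rho\,\Phi_n+CE\rho^{n+1}.
\]
Since $\Phi_0\le CE$, induction gives $\Phi_n\le CE(1+\theta+\dots+\theta^n)\rho^n$, and the geometric sum is at most $1/(1-\theta)$.
Given $s\ge1$, choose $n$ with $2^{kn}\le s<2^{k(n+1)}$.
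By \eqref{good} and $\rho>\frac12$,
\begin{equation}\label{tail}
\int_{\{g>st_0\}}F\,\dd\mu\le\Phi_n\le CE\rho^{n+1}\le CEs^{-2q\varepsilon}.
\end{equation}
Finally, \eqref{growth} and \eqref{start} imply that $F\le CE\max\{1,g/t_0\}^q$.
By Fubini's theorem and \eqref{tail},
\begin{align*}
\int_\Omega F^{1+\varepsilon}\,\dd\mu
&\le(CE)^\varepsilon\int_\Omega F\max\{1,g/t_0\}^{q\varepsilon}\,\dd\mu\\
&=(CE)^\varepsilon\left(\int_\Omega F\,\dd\mu
+q\varepsilon\int_1^\infty s^{q\varepsilon-1}\int_{\{g>st_0\}}F\,\dd\mu\,\dd s\right)\\
&\le(CE)^{1+\varepsilon}\left(1+q\varepsilon\int_1^\infty s^{-q\varepsilon-1}\,\dd s\right)
=2(CE)^{1+\varepsilon}.\qedhere
\end{align*}
\end{proof}

\begin{remark}
The dependence of $\varepsilon$ on $\sigma$ is not displayed in \cite[Theorem 4.4]{KNP}, but it cannot be avoided.
Let $\Omega$ be the unit disc in $\mathbb C$, $p=2$, $a=0$ and $u=w=\operatorname{Re}\bigl((1-z)^\beta\bigr)$ with $0<\beta<1$.
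Then $u$ is harmonic with finite energy, and thus a minimizer.
The function $g_u^2=\beta^2|1-z|^{2\beta-2}$ belongs to $L^s(\Omega)$ exactly when $s<1/(1-\beta)$.
Hence $\varepsilon$ must tend to zero as $\beta\to0$, while all parameters other than $\sigma$ stay fixed.
\end{remark}

\end{document}
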